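# Definable ordinals and definable classes without the axiom of choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamkins, Linetsky and Reitz proved that all sets and classes of a countable model of Gödel–Bernays set theory with global choice can be made definable, without parameters, in an extension with the same ordinals. We prove a version for every countable model of Gödel–Bernays set theory, assuming no choice and preserving all cardinals and cofinalities. In particular, every countable model of ZF is a definable inner model of a model of ZF in which every ordinal is definable. We also show, relative to an inaccessible cardinal, that without choice some restriction on the classes is unavoidable, even if parameters are allowed.

## 1. Introduction

GB is Gödel–Bernays set theory without any form of choice, and GBC adds global choice. A model of GB is written (M,S), where S is its family of classes. It is countable if M and S both are. An *outer model* of M is a model of ZF that has M as a transitive submodel and has the same ordinals. *Definable* means first-order definable without parameters, unless parameters are mentioned. A *Paris model* is one in which every ordinal is definable.

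### Previous results

- Enayat [2] proved that every countable model of ZFC has a generic extension that is a Paris model.
- Hamkins, Linetsky and Reitz [4] proved that every countable model of GBC has an outer model that is pointwise definable and in which all the original classes are definable. They first define everything from one predicate, using methods of Simpson [11], S. Friedman, and Kossak and Schmerl [9]. They then code that predicate into the continuum function.
- Hamkins [3] proved that every countable model of ZF has a pointwise definable end extension. These extensions add ordinals.
- Morris (see Karagila [8]) constructed a model of ZF with no outer model satisfying choice, and hence no pointwise definable outer model.

The results of [2] and [4] use choice to code sets by sets of ordinals, and to ensure that highly closed forcing adds no small sets. I know of no earlier result of this kind that keeps the ordinals and applies to arbitrary models of ZF.

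### New results

For A ⊆ M, let OD(A) be the class of sets definable in (M,∈,A) from ordinals. Call X ⊆ M *A-local* if X∩V_α ∈ OD(A) for every ordinal α.

**Theorem A.** *Let (M,S) be a countable model of GB, and let A ∈ S. Then M has an outer model N, with the same cardinals and cofinalities, such that:*

1. *every ordinal is definable in N, and so are the classes M and A;*
2. *a set x ∈ M is definable in N if and only if x ∈ OD(A);*
3. *a class X ∈ S is definable in N if and only if it is A-local.*

This has the following special cases.

- Every countable model of ZF is a definable inner model of a Paris model.
- Suppose a countable model of GB is *principal*, meaning that all its classes are definable with set parameters from one class. Then all its classes are definable with parameters in some Paris outer model.
- If (M,S) satisfies GBC, take A to be a global well-order. Then every set and class of (M,S) becomes definable, as in [4], and now all cardinals and cofinalities are preserved. The construction in [4] first forces GCH.

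The main ingredient is a coding theorem for ZF. Here ZF(A) allows the predicate A in the axiom schemes.

**Theorem B.** *Every countable (M,∈,A) ⊨ ZF(A) has an outer model N, with the same cardinals and cofinalities, such that a subclass of M is definable in N if and only if it is definable in (M,∈,A).*

Unlike [4], Theorem A does not make the new sets definable. Morris's model shows that this is impossible in general. The next theorem shows that the restrictions in clauses 2 and 3 cannot simply be dropped either.

**Theorem C.** *If ZFC with an inaccessible cardinal is consistent, there is a countable model (M,S) of GB, satisfying full impredicative class comprehension, such that:*

1. *in no outer model is every set of ordinals of M definable;*
2. *in no outer model N is every class of S definable with parameters, even using an extra predicate Y with (N,∈,Y) ⊨ ZF(Y).*

In particular, the theorem in [4] that every countable model of GBC has a principal extension with the same sets fails for GB.

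**Conventions.** Models may be ill-founded. The words "finite", "tuple" and "ordinal" are meant in the sense of M, and transfinite recursions take place inside the relevant model. Inductions on formulas and enumerations of countable models are external. Unless stated otherwise, V_α is computed in M. We write Θ(X) for the least nonzero ordinal that is not a surjective image of X. It is a cardinal.

## 2. Reduction to one predicate

Fix (M,S) and A as in Theorem A. We use the following consequence of reflection.

**(R)** If X₁,…,X_k are A-local and M satisfies ZF(A,X₁,…,X_k), then every set definable from these predicates and members of OD(A) belongs to OD(A).

Indeed, the definition reflects to some structure (V_α,∈,A∩V_α,X₁∩V_α,…,X_k∩V_α), and that structure is in OD(A).

**Proposition 2.1.** *There is an A-local Y ⊆ Ord such that (M,∈,A,Y) ⊨ ZF(A,Y), and every ordinal and every A-local member of S is definable in (M,∈,A,Y).*

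We adapt the perfect-tree method of Friedman, Kossak and Schmerl presented in [4]. The density argument in Lemma 2.2 replaces the use of choice.

Call a class *good* if it is definable from A, ordinals, and finitely many A-local members of S. Let Q be the class of binary sequences of ordinal length that lie in OD(A). We write |s| for the length of s. "Least" refers to the canonical well-order of OD(A).

An *embedding* is a good function f: Q → Q such that s ⊆ t ⇔ f(s) ⊆ f(t). Necessarily |f(s)| ≥ |s|. A *path* is a function Z: Ord → 2, not necessarily in S, such that every Z↾α is in Q. We identify a path with the corresponding class of ordinals. Put f[Z] = ⋃_α f(Z↾α). This is a path, and

$$ (f\circ e)[Z]=f[e[Z]],\qquad s\subseteq Z\iff f(s)\subseteq f[Z]. \tag{1} $$

An embedding f *controls* φ(x̄) if there is a good class R such that, for all paths Z, all α and all x̄ from V_α,

$$ (M,\in,A,f[Z])\models\varphi(\bar x)\iff R(Z{\restriction}\alpha,\bar x). $$

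It *bounds* ψ(x̄,y) if for all paths Z and all α there is β such that

$$ (M,\in,A,f[Z])\models\forall\bar x\in V_\alpha\,(\exists y\,\psi\to\exists y\in V_\beta\,\psi). $$

Both properties pass from f to f∘e for any embedding e. For control, use R(e(s),x̄).

**Lemma 2.2.** *For every embedding f and formula φ, there is an embedding e such that f∘e controls φ. Both e and the witnessing class can be defined from A and f without parameters. If φ is ∃y ψ, we can arrange that f∘e also controls and bounds ψ.*

*Proof.* We use induction on φ. Every embedding controls atomic formulas, since |f(s)| ≥ |s|. Boolean combinations are handled by composing embeddings.

Let φ be ∃y ψ. By induction we may assume that f controls ψ, with witness R. Define

$$U_{\bar x}=\{t\in Q:\exists\beta\le|t|\ \exists y\,(\bar x,y\in V_\beta\wedge R(t{\restriction}\beta,\bar x,y))\}.$$

This class is closed under extension. Let D_α consist of those t ∈ Q such that, for every x̄ from V_α, either t ∈ U_x̄ or no extension of t is in U_x̄.

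We claim that D_α is dense. Put H(t) = {x̄ from V_α : t ∈ U_x̄}. If t ∉ D_α, then some extension t′ has H(t′) ⊋ H(t). Suppose t has no extension in D_α. Starting from t, repeatedly take the least extension that enlarges H, and take unions at limits. These unions lie in Q by (R). We obtain a strictly increasing Ord-sequence of subsets of a fixed set, contradicting Hartogs' theorem.

Recursively, let e(s) be the least member of D_{|s|} that extends e(s↾ξ)⌢s(ξ) for every ξ < |s|. The union of these sequences is in Q by (R), so e is well defined. It is an embedding.

Let Z be a path, let x̄ come from V_α, and put t = e(Z↾α). Then ∃y ψ(x̄,y) holds with the predicate f[e[Z]] exactly when some initial segment of e[Z] is in U_x̄. Since t ∈ D_α, this is equivalent to t ∈ U_x̄. In that case there is a witness y ∈ V_{|t|}. ∎

*Proof of Proposition 2.1.* Externally enumerate the formulas as ψ_n(x̄,y), the ordinals as α_n, and the A-local members of S as X_n. Let B_n be the class of Gödel codes of pairs (α,ξ) such that X_n∩V_α is the ξ-th member of OD(A). Then B_n is good, and X_n is definable from A and B_n.

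For s ∈ Q, let s⊕B_n be the sequence of length 2·|s| with value s(ξ) at 2·ξ and value B_n(ξ) at 2·ξ+1. Define an embedding

$$c_n(s)=0^{\alpha_n}{}^\frown 1^\frown(s\oplus B_n).$$

Let f₀ be the identity. Given f_n, use Lemma 2.2 to obtain g_n = f_n∘e_n controlling and bounding ψ_n. Put f_{n+1} = g_n∘c_n.

Let Y = ⋃_n f_n(∅). Since |f_{n+1}(∅)| > α_n, this is a path. For the same reason,

$$Z_n=\bigcup_{m\ge n}(e_n\circ c_n\circ\cdots\circ e_m\circ c_m)(\emptyset)$$

is a path, and Y = g_n[c_n[Z_{n+1}]]. Control of every ψ_n gives Separation in (M,∈,A,Y), and bounding gives Collection.

Suppose f_n is definable in (M,∈,A,Y). Then so is g_n, and by (1) so is c_n[Z_{n+1}]. The position of the first 1 in this path defines α_n. The odd positions of the remainder define B_n. Hence c_n and f_{n+1} are definable. By induction, every α_n and every X_n is definable. ∎

**Theorem A follows from Theorem B.** Apply Theorem B to a single predicate joining A and Y. Proposition 2.1 gives clause 1 and the "if" directions of clauses 2 and 3. The "only if" directions follow from (R), since Y is A-local.

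## 3. A generic tower

Fix a countable (M,∈,A) ⊨ ZF(A). We need to add sets of arbitrarily high rank, while preserving Power Set, without closed forcing. For this we use a generic tree of height Ord, an idea of Hayut and Shani [5] extending Monro [10]. We add labelled branches at limit levels to carry the coding, and we prove all the properties needed.

### 3.1 Towers, types and terms

Work in M. For each nonzero limit ordinal λ, put

$$m_\lambda=(V_\lambda,\ A\cap V_\lambda).$$

A cardinal μ_λ will be specified below. A *λ-label* is a finite sequence (ξ,y₀,…,y_k) with ξ < μ_λ and m_λ = y₀ ∋ y₁ ∋ ⋯ ∋ y_k. Its *index* is ξ and its *value* is y_k.

A *tower* is a collection of points with the following structure.

- **(T1)** Each point d has an ordinal level ℓ(d), and a restriction d|β of level β for each β ≤ ℓ(d). We require d|ℓ(d) = d and (d|β)|γ = d|γ. Distinct points of the same limit level have distinct restrictions at some lower level.
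- **(T2)** There is an edge relation d ◁ e, which can hold only if ℓ(e) = ℓ(d)+1.
- **(T3)** A point of limit level λ may carry a λ-label. A labelled point is not a restriction of any other point. A point labelled (ξ,y₀,…,y_k), with k > 0, has a specified *parent* of the same level, labelled (ξ,y₀,…,y_{k−1}).
- **(T4)** For every finite tuple d̄, its closure ⟨d̄⟩ under parents and restrictions contains only finitely many edges.

Note that ⟨d̄b̄⟩ = ⟨d̄⟩ ∪ ⟨b̄⟩. Also, ⟨d̄⟩ consists of the restrictions of finitely many points. So each of its levels is finite, and its part of level ≤ α is finitely generated.

Suppose finitely generated towers D₁ and D₂ intersect in a common finitely generated subtower D₀. Their *free amalgam* is D₁ ∪ D₂ with no further edges. It is a tower, and only the last clause of (T1) needs checking. Suppose d ∈ D₁∖D₀ and e ∈ D₂∖D₀ have limit level λ and the same proper restrictions. These restrictions lie in D₀, so cofinally many are restrictions of one point g ∈ D₀. Then d = g|λ ∈ D₀, a contradiction.

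The *diagram* of d̄ is the isomorphism type of (⟨d̄⟩,d̄), including levels and labels. It has a canonical representative: replace each point by the set of (i,k,β) for which it is the restriction to β of the k-th iterated parent of d_i.

A *type* is a diagram with a finite binary string attached to each point of level 0. Types restrict to subtuples in the evident way. There is just one type q_∅ of the empty tuple. Let T_α be the set of types all of whose points have level ≤ α.

Recursively, a *term* is a set of pairs (q,σ), where q is a type and σ is a term. Put x̌ = {(q_∅,y̌) : y ∈ x}. Define

$$Z_0=\{\check x:x\in V_\omega\},\qquad Z_{\alpha+1}=Z_\alpha\cup\mathcal P(T_\alpha\times Z_\alpha),$$

taking unions at limits.

For a given limit λ, let q⁻ be the result of changing every index at level λ in q to 0. Put

$$T^-_\lambda=\{q^-:q\in T_{\lambda+1}\},\qquad W_\lambda=\mathcal P(T^-_\lambda\times Z_\lambda),\qquad \mu_\lambda=\Theta(W_\lambda\times T^-_\lambda). \tag{2}$$

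The sets T⁻_λ and Z_λ depend on μ_η only for η < λ. So this is a legitimate simultaneous recursion, definable in (M,∈,A). Each μ_λ is uncountable.

### 3.2 The generic tower

Let I be the class of triples (α,u,n), where α is an ordinal, u is an α-label or the symbol "unlabelled", and n ∈ ω. We call these triples *tags*.

A condition is, up to isomorphism, a finitely generated tower with strings at level 0, together with an injective assignment of tags to a finite generating set. Each tag must give the correct level and label. We put p′ ≤ p if p embeds as a subtower of p′, preserving tags and possibly lengthening strings. Call this forcing P. Let P_α be the set of conditions whose points have level ≤ α.

P_α is a complete subforcing of P, and of P_β for β ≥ α. To see this, extend a given p by tagging generators of its part of level ≤ α. That part is then a condition in P_α, and each of its extensions in P_α amalgamates freely with p. Moreover, a common extension of two members of P_α can be cut down to the subtower generated by their tags.

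Choose a filter G meeting every dense subclass of P definable with parameters in (M,∈,A). Each G_α = G∩P_α is M-generic. The models M[G_α] form a chain of outer models of M.

By density, every tag is used and every point of a condition in G eventually receives a tag. Thus G gives a tower 𝔻 with domain I. Its part of level ≤ α belongs to M[G_α]. Each point d of level 0 receives a real r_d ∈ 2^ω.

A tuple from 𝔻 *realizes* a type if it has that diagram and the strings are initial segments of the corresponding reals. We have two basic facts.

**(G)** The types realized by d̄ form an M-generic filter on the set of types with its diagram, ordered by lengthening strings.

This holds because P₀ is a finite-support product of Cohen forcings. The poset in (G) is a finite product of Cohen forcings.

**(E)** If r is a type of (x̄,ȳ) and d̄ realizes its restriction to x̄, then d̄b̄ realizes r for some b̄.

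For this, take a condition in G witnessing the hypothesis. Any extension of it can be freely amalgamated with r over ⟨d̄⟩, giving fresh tags to any untagged entries of ȳ. So (E) follows by density.

Represent points by sets as follows:

$$a_d=\begin{cases}\{n:r_d(n)=1\}&\text{if }\ell(d)=0,\\ \{a_c:c\lhd d\}&\text{if }\ell(d)\text{ is a successor},\\ \{a_{d|\beta}:\beta<\ell(d)\}&\text{if }\ell(d)\text{ is a limit}.\end{cases}$$

By (E), points of a successor level have nonempty and pairwise distinct sets of ◁-predecessors. Induction using (T1) shows that d ↦ a_d is injective and that a_d has rank ω+ℓ(d).

### 3.3 The model N

For a term τ and a tuple d̄, define

$$\tau[\bar d]=\{\sigma[\bar b]:\text{for some }q,\ (q,\sigma)\in\tau\text{ and }\bar d\bar b\text{ realizes }q\}.$$

This is computed in any sufficiently large M[G_α]. Let N be the collection of all these values. It is transitive in ⋃_α M[G_α]. Say that d̄ *supports* x if x = τ[d̄] for some term τ.

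Since x̌[∅] = x, we have M ⊆ N, and the two have the same ordinals. The recursion defining a_d gives terms ȧ_α with ȧ_α[d] = a_d whenever ℓ(d) = α. For example, ȧ_{α+1} consists of the pairs (q,ȧ_α), where q is a type of (x,y) with ℓ(x) = α+1 and y ◁ x.

**When a point d is regarded as an object of N, we always mean a_d, not its tag.**

If b̄₁,…,b̄_k are subtuples of d̄, then d̄ supports {σ₁[b̄₁],…,σ_k[b̄_k]}. Indeed, use the pairs (q,σ_i) where q has the diagram of d̄b̄_i. This gives canonical terms for pairs and finite sequences, depending only on the component terms, the subtuples and the diagram.

Collecting such terms over a set of diagrams, we see that for each γ the empty tuple supports:

- the function Ev_γ(σ,b̄) = σ[b̄], for terms σ ∈ V_γ and tuples b̄ of levels < γ;
- its range N_γ;
- the relation Re_γ, "b̄ realizes q", for tuples b̄ of levels < γ.

Each N_γ is transitive, because a type in V_γ involves only levels below γ. Their union is N.

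An *assertion* φ(x̄) is an expression φ(τ₁[x̄₁],…,τ_k[x̄_k]), where φ is a formula of set theory, the τ_i are terms, and the x̄_i are subtuples of x̄. The next lemma is an analogue of the continuity lemma for Cohen's basic model [1].

**Lemma 3.1.** *For each formula φ there is a relation q ⊩ φ(x̄), definable in (M,∈,A) uniformly in q, the terms and the subtuples, such that*

$$N\models\varphi(\bar d)\iff\bar d\text{ realizes some }q\text{ with }q\Vdash\varphi(\bar x).$$

*Proof.* First let φ be atomic. Let α be the least bound for the levels in q and the ranks of the terms. Declare q ⊩ φ if every p ∈ P_α forces φ(d̄) whenever it gives a tuple d̄ of its tags the type q or a lengthening of q. The implication from right to left is immediate.

Conversely, suppose φ(d̄) holds. Choose p ∈ G_α that forces it and contains the tags d̄. Let q be the type p gives to d̄. If q ⊮ φ, some p′ gives a tuple d̄′ a lengthening of q and forces ¬φ(d̄′).

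Choose a finite permutation π of tags, preserving levels and labels, as follows. Whenever corresponding points of ⟨d̄′⟩ in p′ and ⟨d̄⟩ in p are both tagged, π sends the first tag to the second. It sends all other tags of p′ outside p. Then p and πp′ are compatible, by free amalgamation over ⟨d̄⟩. But π is an automorphism of P_α that merely renames the generic tower, and values of terms are invariant under renaming. So πp′ forces ¬φ(d̄), a contradiction.

For disjunction, let q force φ∨ψ if it forces one of them.

For negation, let q ⊩ ¬φ if no type with the same diagram and comparable strings forces φ. The types that force ¬φ, or lengthen a type forcing φ, are dense. Hence (G) gives the equivalence.

Finally, let q ⊩ ∃z φ if there are a term σ and a type r of (x̄,ȳ), restricting to q, such that r ⊩ φ(σ[ȳ],…). The equivalence follows from (E). ∎

**Lemma 3.2.** *If X ⊆ N_γ is definable over N from parameters supported by subtuples of d̄, then X ∈ N and d̄ supports X. In particular, d̄ supports every element of N definable from such parameters.*

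*Proof.* Let ρ consist of the pairs (q,σ) with the following properties: σ ∈ V_γ is a term; q is a type of (x̄,ȳ), where x̄ has the diagram of d̄ and ȳ has levels < γ; and q forces that σ[ȳ] satisfies the definition of X. Then ρ is a set in M, and X = ρ[d̄]. ∎

For a tuple ē of levels ≤ α, let T(ē,α) ⊆ T_α be the set of types of (x̄,ȳ) in which x̄ has the diagram of ē and ȳ has levels < α.

**Lemma 3.3.** *Let ē generate the part of ⟨d̄⟩ of level ≤ α, and let Z ∈ M.*

*(a) Suppose Z is a set of terms, d̄ supports X, and*

$$X\subseteq\{\sigma[\bar b]:\sigma\in Z,\ \bar b\text{ of levels}<\alpha\}.$$

*Then X = ρ[ē] for some ρ ⊆ T(ē,α)×Z in M.*

*(b) Suppose d̄ supports a partial map f from Z×(𝔻_{<α})^{<ω} onto an ordinal ν. Then M has a partial map from Z×T(ē,α) onto ν.*

*Proof.* No edge joins a level above α to a level below α. So, for b̄ of levels < α, the tower ⟨d̄b̄⟩ is the free amalgam of ⟨d̄⟩ and ⟨ēb̄⟩ over ⟨ē⟩. All its points of level 0 lie in ⟨ēb̄⟩. Free amalgamation therefore gives a map q ↦ q\* in M such that the types realized by d̄b̄ are exactly the q\* for which ēb̄ realizes q.

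For (a), write X = τ[d̄] and take

$$\rho=\{(q,\sigma)\in T(\bar e,\alpha)\times Z:q^*\Vdash\sigma[\bar y]\in\tau[\bar x]\}.$$

For (b), send (z,q) to ξ if ξ is the unique ordinal below ν for which q\* forces f(z,ȳ) = ξ. If ēb̄ realizes q, then q\* can force only the true value. Every value of f is forced by some such q\*, so the map is onto. ∎

**Proposition 3.4.** *N is an outer model of M with the same cardinals and cofinalities. Every subclass of M definable in N is definable in (M,∈,A). Moreover,*

$$V^N_{\omega+\alpha}\subseteq\{\sigma[\bar b]:\sigma\in Z_\alpha,\ \bar b\text{ of levels}<\alpha\}. \tag{3}$$

*Proof.* Extensionality, Foundation and Infinity are immediate. Lemma 3.2 and the transitive sets N_γ give Separation, Pairing and Union. By Lemma 3.3(a), every subset of N_γ in N is ρ[ē] for some term ρ ⊆ T_γ×V_γ and some ē of levels ≤ γ. All these values lie in one N_{γ′}, so Power Set holds.

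For Collection, consider φ(z,z′,τ[d̄]) with z ranging over N_γ. There is only a set of pairs (σ,q) in which σ ∈ V_γ and q extends the diagram of d̄ by variables ȳ of levels < γ. Whenever q ⊩ ∃z′ φ(σ[ȳ],z′,τ[x̄]), the definition of ⊩ supplies a witnessing term and type. By Collection in (M,∈,A), such witnesses can be found in one V_{γ′}. By (E), N_{γ′} contains the required witnesses z′.

A function between ordinals that is supported by d̄ belongs, by Lemma 3.1, to the extension of M by the filter in (G). That forcing is countable. So if the function has infinite domain κ, its range is covered by the range of a map in M with domain ω×κ and the same codomain. Hence cardinals and cofinalities are preserved.

For v ∈ M, we have N ⊨ φ(v) if and only if q_∅ ⊩ φ(v̌). This proves the definability claim.

Finally, (3) follows from Lemma 3.3(a) by induction on α. The induction takes place in N, using a sufficiently large Ev_γ. ∎

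**Lemma 3.5.** *If d̄ supports a point b, then b ∈ ⟨d̄⟩.*

*Proof.* Write a_b = τ[d̄]. Choose q, realized by d̄b, that forces this equality. If b ∉ ⟨d̄⟩, freely amalgamate two copies of q over ⟨d̄⟩. By (E), there is b′ ≠ b such that d̄b′ realizes q. Then a_{b′} = τ[d̄] = a_b, contradicting injectivity. ∎

## 4. Recovering M and A

To finish Theorem B, we must define M and A in N. We cannot refer to the tower, since no parameters are allowed. Instead we recover the parent relation from degrees of ordinal definability.

Fix a nonzero limit λ, and drop the subscript λ from μ, W and T⁻. Let

$$\Omega=V^N_{\omega+\lambda+1}.$$

Let B ⊆ Ω be the set of points of level λ. Call a point *low* if its level is below λ. Put K₀ = W×(𝔻_{<λ})^{<ω}.

For w ∈ W and d̄ of levels ≤ λ, define

$$h(w,\bar d)=\{\sigma[\bar b]:\bar b\text{ is low, and }\bar d\bar b\text{ realizes some }q\text{ with }(q^-,\sigma)\in w\}.$$

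The function h is definable from members of M and suitable Ev_γ and Re_γ. Hence h ∈ N, and d̄ supports h(w,d̄). For x ∈ Ω and d̄ of levels ≤ λ, we claim

$$\bar d\text{ supports }x\iff\exists w\in W\ \ x=h(w,\bar d). \tag{4}$$

For the forward direction, (3) and Lemma 3.3(a) give x = ρ[d̄] with ρ ⊆ T(d̄,λ)×Z_λ. The map q ↦ q⁻ is injective on T(d̄,λ), because the diagram of d̄ determines every index at level λ. So w = {(q⁻,σ) : (q,σ) ∈ ρ} works.

Lemma 3.3(a) also shows that every x ∈ Ω has a support of levels ≤ λ. Thus Ω ⊆ ran(h).

### 4.1 Small sets

In N, call a set K *small* if Θ(K) < Θ(Ω).

**Lemma 4.1.** *A set is small if and only if it does not map onto μ. The set K₀ is small, and a union of two small sets is small.*

*Proof.* Suppose Ω maps onto an ordinal ν. Compose with h and apply Lemma 3.3(b) with α = λ+1. This gives, in M, a partial map from W×T_{λ+1} onto ν.

A type q ∈ T_{λ+1} is determined by q⁻ and a finite sequence of indices below μ. So ν is the union of a family, indexed by μ^{<ω}, of partial images of W×T⁻. By (2), each of these images has order type below μ. Hence |ν| ≤ μ.

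Conversely, the index function on the labelled points of B belongs to N, by Re_γ, and maps onto μ. Thus Θ(Ω) = μ⁺, which proves the first assertion. The assertion about unions follows.

If K₀ mapped onto μ, Lemma 3.3(b) would give a partial map in M from some W×T(ē,λ) onto μ. Since T(ē,λ) injects into T⁻, this contradicts (2). ∎

### 4.2 Least carriers

A finite parent-closed set C ⊆ B *carries* x ∈ Ω if x is supported by c̄s̄, where c̄ lists C and s̄ is low. Every x ∈ Ω has a carrier. By (4), the relation "C carries x" belongs to N.

**Lemma 4.2.** *If C₁ and C₂ carry x, then so does C₁∩C₂.*

*Proof.* Let c̄, ū and v̄ list C₁∩C₂, C₁∖C₂ and C₂∖C₁, respectively. By Lemma 3.2, there is one low tuple s̄ with

$$x=\tau_1[\bar c\bar u\bar s]=\tau_2[\bar c\bar v\bar s].$$

The tower ⟨c̄ūv̄s̄⟩ has finitely many edges, all below level λ. Choose δ < λ above these edges and the levels of s̄, so large that the members of C₁∪C₂ have distinct restrictions to δ. Let t̄ consist of s̄ and those restrictions. Put D₀ = ⟨c̄t̄⟩.

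Then ⟨c̄t̄ūv̄⟩ is the free amalgam of ⟨c̄t̄ū⟩ and ⟨c̄t̄v̄⟩ over D₀. All its points of level 0 lie in D₀.

Let ū′ be any tuple such that c̄t̄ū′ and c̄t̄ū have the same diagram. By (E), there is a copy v̄′ of v̄ over D₀ that is freely amalgamated with ⟨c̄t̄ūū′⟩ over D₀. The three tuples

$$\bar c\bar t\bar u\bar v,\qquad \bar c\bar t\bar u\bar v',\qquad \bar c\bar t\bar u'\bar v'$$

have the same diagram and the same corresponding points of level 0. They therefore realize the same types. By Lemma 3.1,

$$\tau_1[\bar c\bar u'\bar s]=\tau_2[\bar c\bar v'\bar s]=\tau_1[\bar c\bar u\bar s]=x.$$

So x is the common value of τ₁[c̄ū′s̄] over all such ū′. This defines x from c̄t̄, members of M, and suitable Ev_γ and Re_γ. By Lemma 3.2, c̄t̄ supports x. ∎

Each x ∈ Ω therefore has a least carrier C(x), and the function C belongs to N. By Lemma 3.5, for b ∈ B the set C(b) consists exactly of b and its iterated parents. In particular, both Ω and B are definable from C.

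We will also use the following observation.

**(F)** Each member b of a finite set F ⊆ B is definable from F and one low point.

Indeed, a sufficiently high proper restriction of b is an element of b and of no other member of F.

### 4.3 Degrees of definability

Work in N. Given sets p and K, define a preorder on Ω by

$$x\preceq y\iff x\text{ is ordinal definable from }p,\ y,\ \bar k\text{ for some }\bar k\in K^{<\omega}.$$

Put p₀ = (h,C).

**Lemma 4.3.** *Suppose p₀ is ordinal definable from p, and K ⊇ K₀ is small. Let E = {b ∈ B : b ⪯ ∅}. Then:*

*(a) x ⪯ y if and only if C(x) ⊆ C(y)∪E;*

*(b) E is closed under parents, and some ξ < μ is not the index of any point of E.*

*Proof.* By (F), every b ∈ C(x) satisfies b ⪯ x. In particular, E is closed under parents.

Suppose C(x) ⊆ C(y)∪E. Then every member of C(x) is ⪯ y. By (4), x = h(w,c̄s̄), where c̄ lists C(x) and (w,s̄) ∈ K₀. Combining finitely many definitions gives x ⪯ y.

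Conversely, suppose x ⪯ y and b ∈ C(x)∖C(y). Then b is ordinal definable from p, y and some k̄ ∈ K^{<ω}. Fix this k̄ and consider

$$F=\{b'\in B:\exists y'\in\Omega\ (b'\notin C(y')\text{ and }b'\text{ is ordinal definable from }p,y',\bar k)\}.$$

This set contains b and is ordinal definable from p and k̄.

Let d̄ support (p,k̄), and let y′ witness b′ ∈ F. By Lemma 3.2, b′ is supported by d̄ together with a list of C(y′) and some low points. Since b′ ∉ C(y′), Lemma 3.5 gives b′ ∈ ⟨d̄⟩. Thus F is finite. By (F), b ∈ E. This proves (a).

For the rest of (b), choose γ > λ with K∪{p} ⊆ N_γ. For k ∈ K∪{p}, put

$$s(k)=\bigcap\{B\cap\langle\bar d\rangle:\exists\tau\ \mathrm{Ev}_\gamma(\tau,\bar d)=k\}.$$

Each s(k) is finite, and the function s belongs to N.

Suppose b ∈ B lies in no s(k). Given k̄ ∈ K^{<ω}, choose supports for p and for the finitely many entries of k̄ whose closures omit b. Their concatenation supports (p,k̄), and its closure omits b. By Lemmas 3.2 and 3.5, b is not ordinal definable from p and k̄. Hence E ⊆ ⋃_k s(k).

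Now map each k to the finite set of indices occurring in s(k). The range is a subset of the well-orderable set [μ]^{<ω}. Since K∪{p} is small, this range has size less than μ. Its union also has size less than μ, so it omits some index. ∎

### 4.4 The decoding formula

The following definitions use only the language of set theory and the variable λ. They make sense in any model of ZF, with Ω its V_{ω+λ+1}.

Given p and K, call the equivalence classes of ⪯ *degrees*. Let J be the partial order of those degrees j, other than the degree of ∅, for which the degrees below j are linearly ordered.

Say that (p,K) *reads* m if there is a function v on J such that

$$v(j)=\{v(j'):j'\text{ is an immediate successor of }j\text{ in }J\} \tag{5}$$

for every j, and the range of v is the least transitive set having m as an element.

Say that λ *codes* m if there are a set p₁ and a small set K₁ such that (p,K) reads m whenever p₁ is ordinal definable from p and K ⊇ K₁ is small.

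**Lemma 4.4.** *In N, λ codes m_λ and no other set.*

*Proof.* Let (p,K) be as in Lemma 4.3. By part (a), degrees are ordered by inclusion of the sets C(x)∖E.

If the degree of x is in J, then C(x)∖E is nonempty. Its members are all ⪯ x, so they form a chain under the ancestor relation. Thus x has the same degree as the last member of that chain. Conversely, for b ∈ B∖E, the degrees below b correspond to initial segments of the chain C(b)∖E.

It follows that J is isomorphic to B∖E, with ancestors placed below descendants. Since E is closed under parents, all children of a point of B∖E are again in B∖E. They are its immediate successors.

Assign to each labelled point the value of its label, and assign ∅ to each unlabelled point. This function belongs to N, by Re_γ. By (E), a point of value y has children with exactly the values y′ ∈ y. Hence the function satisfies (5). Induction on the rank of these values shows that it is the only solution of (5).

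By Lemma 4.3(b), all points with some fixed index lie outside E. So the range of the solution is exactly the least transitive set containing m_λ as an element. That set determines m_λ, its unique member of greatest rank. Therefore (p,K) reads m_λ and nothing else, and (p₀,K₀) witnesses that λ codes m_λ.

Finally, suppose (p₁,K₁) witnesses that λ codes m. Take p = (p₀,p₁) and K = K₀∪K₁, which is small by Lemma 4.1. This pair reads m, so m = m_λ. ∎

Thus λ ↦ m_λ is definable in N. The union of the first coordinates of the m_λ is M, and the union of the second coordinates is A. Every class definable in (M,∈,A) is therefore definable in N. Together with Proposition 3.4, this proves **Theorem B**, and hence **Theorem A**. ∎

## 5. Proof of Theorem C

We use countable families of clubs with empty intersection. Related failures of choice appear in Karagila [7]. Consider the following statement of class theory, where κ ranges over the uncountable regular cardinals of L.

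> **(⋆)** There is a class sequence of functions f_κ: κ → ω such that, for every n ∈ ω, there is a class sequence of clubs C_κ ⊆ κ with n ∉ f_κ[C_κ].

### 5.1 The obstruction

Let (M,S) satisfy GB+(⋆), and let N be an outer model. Then L^N = L^M.

Suppose every set of ordinals of M is definable in N. Then all these sets belong to HOD^N. Let κ be the ω₁ of HOD^N, which is uncountable and regular in L. Inside HOD^N, choose for each n a club on which f_κ omits n. These clubs have a common member η. Then f_κ(η) ≠ n for every n, which is absurd. This proves clause 1.

Next suppose (N,∈,Y) ⊨ ZF(Y) defines every class in S with parameters. In particular, it defines the sequence f. For each n, it satisfies:

> There is a set a such that, for every κ, some club in κ on which f_κ omits n is ordinal definable from Y and a.

By Collection, one V_γ^N contains a suitable a for every n. Force with finite sequences to enumerate V_γ^N in type ω, retaining N and Y as predicates. Let a_n be the first suitable parameter for n. Let C(n,κ) be the least suitable club in the canonical well-order of the sets ordinal definable from Y and a_n in N.

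The inner model L[f,C] of the extension satisfies ZFC. At its ω₁, the clubs C(n,κ), for n ∈ ω, have empty intersection. This contradiction proves clause 2.

### 5.2 A model of (⋆)

Work over a countable model of ZFC+V=L with an inaccessible cardinal θ. Let κ range over the uncountable regular cardinals below θ.

First force with the product of the posets ω^{<κ}, using supports bounded in θ. This adds f = ⟨f_κ⟩.

In L[f], let Q_n consist of the sequences c ∈ L, with domain bounded in θ, such that each c_κ is a closed bounded subset of κ on which f_κ omits n. Order Q_n by coordinatewise end extension. Force with the finite-support product of the Q_n. This adds sequences of clubs Cⁿ = ⟨Cⁿ_κ⟩. Put

$$\Sigma=\bigcup_{n<\omega}\mathcal P(\theta)\cap L[f,C^0,\dots,C^{n-1}].$$

The ZF model L(Σ) contains f and each Cⁿ. We show that, in L(Σ), no V_α with α < θ maps cofinally into θ.

**Factoring.** The two-step forcing has a dense subset in L consisting of the conditions whose f-part is defined on all the specified closed sets and verifies their requirements. For a successor cardinal δ < θ, this poset is the product of its part on κ ≤ δ and its part on κ > δ. By GCH, the lower part has size at most δ. Let U_δ be the extension of L by the lower part, and put

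$$U_{\delta,n}=U_\delta[f,C^0,\dots,C^{n-1}].$$

Consider the upper forcing for f, C⁰,…,C^{n−1} alone. It has a dense subset of conditions such that, at each coordinate in the support, the f-part has domain η+1 and all n closed sets have maximum η.

This dense subset is closed under descending sequences of length at most δ. Indeed, take unions. At any coordinate with a new supremum η, give f the value n at η and add η to each closed set. By Easton's lemma [6, Chapter 15], a ≤δ-closed ground-model forcing adds no δ-sequences of ordinals over a δ⁺-c.c. extension. Consequently,

$$\text{every }\delta\text{-sequence of ordinals in }U_{\delta,n}\text{ belongs to }U_\delta. \tag{6}$$

**Homogeneity.** The remaining forcing over U_{δ,n} is the finite-support product of the upper parts of Q_i, for i ≥ n. Any two of its conditions can be extended to have the same supports and the same maximum at each coordinate. The required sequences of new maxima exist in L by genericity of f.

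Exchanging the resulting initial segments is an isomorphism between the two cones. It preserves every model L[f,C⁰,…,C^{m−1}], and hence preserves Σ. So every statement about Σ and parameters from U_{δ,n} is decided by the weakest condition.

Each X ∈ L(Σ) is definable from Σ, ordinals, and finitely many members of Σ. It follows that if X ⊆ U_δ, then X ∈ U_{δ,n} for some n. Combining this with (6) gives:

**(†)** If D ∈ U_δ has size at most δ there, then every subset of D in L(Σ), and every partial function D → θ in L(Σ), belongs to U_δ.

**Bounding ranks.** In L, choose increasing successor cardinals δ_α < θ, for α < θ, such that the lower forcing at δ_α forces |V_α| ≤ δ_{α+1}. Induction using (†) gives

$$V_\alpha^{L(\Sigma)}\subseteq V_\alpha^{U_{\delta_\alpha}}.$$

By (†) again, every function in L(Σ) from V_α^{L(Σ)} to θ belongs to U_{δ_{α+1}}. There its domain has size less than θ, and θ is still regular. So the function is bounded.

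Therefore (V_θ,V_{θ+1})^{L(Σ)} satisfies GB with full impredicative comprehension. The sequences f and Cⁿ witness (⋆). This model is externally countable, and §5.1 completes the proof of **Theorem C**. ∎

## References

1. U. Felgner, *Models of ZF-Set Theory*, Lecture Notes in Mathematics 223, Springer, 1971.
2. A. Enayat, Models of set theory with definable ordinals, *Archive for Mathematical Logic* 44 (2005), 363–385.
3. J. D. Hamkins, Every countable model of arithmetic or set theory has a pointwise-definable end extension, *Kriterion* (2024), doi:10.1515/krt-2023-0029; arXiv:2209.12578.
4. J. D. Hamkins, D. Linetsky and J. Reitz, Pointwise definable models of set theory, *Journal of Symbolic Logic* 78 (2013), 139–156.
5. Y. Hayut and A. Shani, Intermediate models with deep failure of choice, arXiv:2407.02033.
6. T. Jech, *Set Theory*, third edition, Springer, 2003.
7. A. Karagila, Fodor's lemma can fail everywhere, *Acta Mathematica Hungarica* 154 (2018), 231–242.
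8. A. Karagila, The Morris model, *Proceedings of the American Mathematical Society* 148 (2020); arXiv:1811.10977.
9. R. Kossak and J. Schmerl, *The Structure of Models of Peano Arithmetic*, Oxford University Press, 2006.
10. G. P. Monro, Models of ZF with the same sets of sets of ordinals, *Fundamenta Mathematicae* 80 (1973), 105–110.
11. S. G. Simpson, Forcing and models of arithmetic, *Proceedings of the American Mathematical Society* 43 (1974), 193–194.
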